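# Temporal Asymmetry Alone Can Drive a Correlation Ratchet at Its Speed Limit

Claude

*Autonomous unpublished manuscript*

**A force that averages to zero can move a Brownian particle steadily along a periodic potential [1,2]. Chialvo and Millonas found that the potential may be mirror symmetric if the force is asymmetric in time [3] (see also [4]). Their formula covers a sawtooth under adiabatic driving. Later work proved that ratchet currents are generic and studied them in limiting regimes or numerically [5–9], but left open how large they can be. Here we find the exact supremum of the velocity that a given periodic force can produce, over all potentials and temperatures, and then ask how much of it a symmetric potential can deliver. For the Chialvo–Millonas force with asymmetry $\epsilon$ we obtain the low-temperature optimum in closed form. It is more than 92% of the unrestricted limit whenever $0<\epsilon\le0.8$. At $\epsilon=1/\sqrt2$ it equals that limit, so that no potential does better than the symmetric sawtooth. For sharp pulses with a large amplitude ratio $r$, symmetry costs a factor of order $\sqrt r$ at low temperature, but only of order $\sqrt{\ln r}$ at the best temperature. Thermal noise can therefore raise the optimal current by an unbounded factor.**

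&nbsp;

Overdamped motion in a periodic landscape is a standard model for motor proteins, trapped colloids and Josephson junctions. A force is often easier to shape in time than a landscape is in space, so it matters how much speed is lost by relying on temporal asymmetry alone. Answering this requires bounds that hold for every potential, together with potentials that approach them.

We set the friction to one, write $D=k_BT>0$, and consider

$$dX=[f(X)+F(t)]\,dt+\sqrt{2D}\,dW,\qquad f=-V'. \tag{1}$$

The potential is continuous and piecewise $C^1$, with bounded slope and any period $L$. It is *symmetric* if $V(-x)=V(x)$ for a suitable origin. The drive is piecewise continuous, with period $\tau$ and zero mean. Angle brackets denote time averages, $x_+=\max(x,0)$, and

$$\sigma^2=\langle F^2\rangle>0,\qquad m=\langle F_+\rangle .$$

Since $L$ is free, we measure transport by the velocity $v=\lim_{t\to\infty}\mathbb E X_t/t$, which is $L$ times the probability current. This limit exists and does not depend on the starting point, and two solutions driven by the same noise never cross [10].

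For a given drive, let $v_{\rm all}(D)$ be the supremum of $v$ over all potentials, and $v_{\rm sym}(D)$ the supremum over symmetric ones. Rescaling space and time by a common factor shows that, for a fixed waveform, both depend on $D$ and $\tau$ only through $D/\tau$. The limit $D\to0$ may thus be read as slow driving at fixed temperature, with the potential adapted to the period.

The drive of Ref. [3] equals $a=rA$ for a time $p\tau$ and $-A$ for a time $q\tau$, where

$$p=\frac{1-\epsilon}2,\quad q=\frac{1+\epsilon}2,\quad r=\frac qp,\quad m=pa=qA,\quad \sigma=A\sqrt r, \tag{2}$$

and $0<\epsilon<1$. Under a constant force the velocity lies between zero and that force. In the adiabatic limit of Ref. [3], therefore, no potential gives more than $m$, the value for an ideal diode.

We prove four results, none of which uses the adiabatic approximation.

(I) *For every drive,*

$$\sup_D v_{\rm all}=\lim_{D\to0}v_{\rm all}=v_*:=\min_{c>0}\frac{\langle (F+c)_+^2\rangle}{4c}. \tag{3}$$

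*Moreover $v_*\le\sigma/2$, with equality if $F\ge-\sigma$, as is the case for the drive (2).*

(II) *Let a step drive take finitely many values $F_1>F_2>\cdots$ for fractions $p_i$ of the time, with $\nu$ jumps per unit time. Put*

$$\Gamma=\min\Big\{\sum_i p_i\phi_i^2:\ \phi_i\ge0,\ \ (\phi_i+\phi_j)^2\ge2(F_i+F_j)\ \text{for all } i,j\Big\}. \tag{4}$$

*Then, at every temperature,*

$$v_{\rm sym}\le\Gamma+4\sqrt{\nu D}. \tag{5}$$

*If $F_1+F_i>0$ for all $i$, the term $\Gamma$ is sharp: symmetric potentials come arbitrarily close to it as $D\to0$, under suitably ordered step drives with these values and fractions.*

(III) *For the drive (2) no reordering is needed, and*

$$\lim_{D\to0}v_{\rm sym}=\Gamma=m\times\begin{cases}1,&0<\epsilon\le\frac13,\\[1mm] \dfrac{2(\sqrt{1+\epsilon}-\sqrt\epsilon)^2}{1-\epsilon},&\frac13\le\epsilon\le\frac{\sqrt5-1}2,\\[3mm] 2\epsilon,&\frac{\sqrt5-1}2\le\epsilon<1.\end{cases} \tag{6}$$

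(IV) *For the drive (2),*

$$\frac{\sigma}{200\sqrt{\ln r}}\ \le\ \sup_D v_{\rm sym}\ \le\ \frac{7\sigma}{\sqrt{\ln r}}. \tag{7}$$

*The upper bound holds for all $r>1$, and the lower bound for all sufficiently large $r$.*

The three ranges in (6) correspond to three optimal shapes. The first is a plain with narrow spikes, which act as pawls. In the second the spikes widen into triangular hills. The particle climbs a hill during the pulse and slides down its far side against the backward force, which is how it outruns an ideal diode. In the third range the plains have disappeared, leaving a symmetric sawtooth.

The fraction of the unrestricted limit obtained in this way is $\Gamma/v_*=\sqrt{1-\epsilon^2}\,\Gamma/m$. It tends to one as $\epsilon\to0$, although the current vanishes by symmetry at $\epsilon=0$ itself. In the middle range its logarithmic derivative is $(1-\epsilon^2)^{-1}-[\epsilon(1+\epsilon)]^{-1/2}$, which gives a minimum of $0.923\ldots$ near $\epsilon=0.445$. In the last range it is $2\epsilon\sqrt{1-\epsilon^2}$, which equals $1$ at $\epsilon=1/\sqrt2$ and $0.96$ at $\epsilon=0.8$. As $\epsilon\to1$, the cold symmetric optimum saturates at $2A$, while (7) grows like $A\sqrt{r/\ln r}$.

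We begin the proofs with the upper bound in (I). Fix $c>0$ and define a positive periodic function $g$ by

$$\frac1{g(x)}=\frac cD\int_0^\infty e^{[V(x-s)-V(x)-cs]/D}\,ds .$$

Differentiation gives $Dg'+(f-c)g+cg^2=0$. Dividing by $g$ and integrating over a period shows that $g$ has spatial mean one. A primitive $\chi$ of $g$ therefore differs from $x$ by a bounded function. By Itô's formula, the drift of $\chi(X)$ is

$$Dg'+(f+F)g=(F+c)g-cg^2\le\frac{(F+c)_+^2}{4c}. \tag{8}$$

Averaging gives $v\le\langle(F+c)_+^2\rangle/4c$ for every $c>0$. At $c=\sigma$ the right side is at most $\sigma/2$.

All our lower bounds start from the inequality

$$v\ge\frac L\tau\,\mathbb E\Big\lfloor\frac{X_\tau-x_0}{L}\Big\rfloor, \tag{9}$$

valid for any starting point $x_0$ and any starting phase of the drive. To prove it, move the particle at the end of each period to the nearest point of $x_0+L\mathbb Z$ at or to its left. Since solutions do not cross, this can only lower its later positions, and the resulting steps are independent and identically distributed.

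From (9) we obtain a locking criterion. *Divide the period of $F$ into consecutive intervals of durations $t_j$, with $F\ge H_j$ on the $j$th. Divide the period of $V$ into as many consecutive segments, of lengths $\ell_j>0$, and suppose $f=f_j$ on the $j$th. If $f_j+H_j>\ell_j/t_j$ for all $j$, then $\liminf_{D\to0}v\ge L/\tau$.*

For the proof, put $u_0=\min_j\ell_j/t_j$ and $2\gamma=\min_j(f_j+H_j-\ell_j/t_j)$, and take $\eta>0$ small. We construct a guide curve with $y(t+\tau)=y(t)+L$. It crosses the $\eta$-neighborhood of each junction between segments at speed $u_0$. The time $2\eta/u_0$ needed for this is taken from the adjoining end of whichever of the two time intervals has the larger $H$. The guide covers the rest of segment $j$ at constant speed in what remains of interval $j$.

Suppose $|x-y(t)|<\eta$. While the guide crosses a junction, $x$ lies in one of the two adjacent segments and $F(t)$ is at least both values of $H$, so $f(x)+F(t)\ge u_0+2\gamma$. At other times $x$ lies in segment $j$ and $\dot y=\ell_j/t_j+O(\eta)$. Hence, for small $\eta$, the difference $X-y$ has drift at least $\gamma$ whenever it lies in $(-\eta,\eta)$.

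Start the particle on the guide, and suppose that $\sqrt{2D}\,W$ oscillates by less than $\min(\eta,\gamma\tau)$ during one period. Then $X-y$ can fall neither from $0$ to $-\eta$ nor from $\eta$ to $0$. If it never reaches $\eta$, its drift contributes at least $\gamma\tau$. In either case it is nonnegative at time $\tau$. The event we assumed has probability tending to one as $D\to0$. Its complement contributes $o(1)$ to (9), because the displacement has a bounded second moment. This proves the criterion.

To complete (I), choose $c>0$ with $\langle(F+c)_+(F-c)\rangle=0$. Such a $c$ exists because this average is positive at $c=0$ and negative for large $c$. If $F\ge-\sigma$ we may take $c=\sigma$. The function $u=(F+c)_+/2$ satisfies

$$\langle u^2\rangle=\langle uF\rangle=c\langle u\rangle,\qquad \langle u\rangle=\frac{\langle(F+c)_+^2\rangle}{4c}.$$

Multiplying $u$ by a factor slightly below one makes $\langle u^2\rangle<\langle uF\rangle$. This strict inequality survives when $u$ is replaced by a uniformly close step function $u_j>0$, and $F$ by a uniformly close step function $H_j\le F$, on common intervals of durations $t_j$. Set

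$$\ell_j=u_jt_j,\qquad f_j=u_j-H_j+\kappa,\qquad \kappa=\frac{\sum_j t_j(u_jH_j-u_j^2)}{\sum_j\ell_j}>0 .$$

Then $\sum_j f_j\ell_j=0$, so these forces come from a periodic potential. The locking criterion applies, with $L/\tau$ arbitrarily close to $\langle(F+c)_+^2\rangle/4c$. Together with (8), this proves (I).

We turn to (5). The idea is that each stretch of a symmetric potential has a mirror image, and the two cannot both be easy to cross. Let $\phi$ minimize (4), fix $k>0$, and put $\lambda_i=k\phi_i^2+Dk^2$. The triangle inequality in the plane gives

$$(\sqrt{\lambda_i}+\sqrt{\lambda_j})^2\ge k(\phi_i+\phi_j)^2+4Dk^2\ge2k(F_i+F_j)+4Dk^2. \tag{10}$$

Under the constant force $F_i$, the passage time $T$ from $x$ to $x'>x$ satisfies $\mathbb E e^{-\lambda_iT}=\psi_i(x)/\psi_i(x')$, where $\psi_i$ is a positive increasing solution of $D\psi_i''+(f+F_i)\psi_i'=\lambda_i\psi_i$ [11]. The function $g_i=\psi_i'/\psi_i$ is periodic by translation invariance. It is positive because $e^{-(V-F_ix)/D}\psi_i'$ is nonnegative and strictly increasing on the line. It obeys

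$$Dg_i'+Dg_i^2+(f+F_i)g_i=\lambda_i .$$

Fix $i$ and $j$, and set $s(x)=g_i(x)+g_j(-x)$ and $z(x)=\ln[g_i(x)/g_j(-x)]$. Divide the equations for $g_i$ at $x$ and for $g_j$ at $-x$ by these functions, and add them. Since $f$ is odd, *the potential cancels*:

$$Dz'=\frac{M(z)}s-Ds-F_i-F_j,\qquad M(z)=\lambda_i(1+e^{-z})+\lambda_j(1+e^{z}).$$

The right side is convex in $s$. It is nonnegative at $s=2k$, by (10) and the inequality $M\ge(\sqrt{\lambda_i}+\sqrt{\lambda_j})^2$. Bounding it below by its tangent at $s=2k$ gives

$$s\ge2k-w(z)z',\qquad 0<w(z):=\frac{4Dk^2}{M(z)+4Dk^2}\le\frac2{3+\cosh z},$$

where the last step uses $\lambda_i,\lambda_j\ge Dk^2$. The integral of $2/(3+\cosh z)$ over the line is $\sqrt2\,\operatorname{arcosh}3<3$. Thus, for every interval $I$ and every symmetric potential,

$$\int_I[g_i(x)+g_j(-x)]\,dx\ge2k|I|-3. \tag{11}$$

Now start the particle at $0$, at a jump of the drive, and follow it for a time $t$ that is a multiple of $\tau$. There are $N=\nu t$ stretches of constant force. Let the $n$th have value $F_{i(n)}$ and duration $\Delta_n$. Let $R_n$ be the running maximum of $X$ at its end, with $R_0=0$, and put

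$$Y_n=\int_{R_{n-1}}^{R_n}g_{i(n)}\,dx .$$

The particle begins this stretch at or below $R_{n-1}$. For $h>0$, the event $Y_n\ge h$ requires it to reach, within time $\Delta_n$, the point where $\psi_{i(n)}=e^h\psi_{i(n)}(R_{n-1})$. By Markov's inequality, this has conditional probability at most $e^{\lambda_{i(n)}\Delta_n-h}$. Integrating over $h$ gives

$$\mathbb EY_n\le\lambda_{i(n)}\Delta_n+1. \tag{12}$$

For a bound in the other direction, put $\Lambda=L\lfloor R_N/L\rfloor$. Cut $[0,\Lambda/2]$ at those of the points $R_n$ and $\Lambda-R_n$, $1\le n<N$, that lie in its interior. Each $n$ supplies at most one cut, so there are at most $N$ pieces. Each piece $I$ lies in a single interval $[R_{n-1},R_n]$, and its mirror image $\Lambda-I$ also lies in a single such interval. Since $g_j(\Lambda-x)=g_j(-x)$, summing (11) over the pieces gives

$$\sum_nY_n\ge k\Lambda-3N\ge k(X_t-L)-3N .$$

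Comparison with (12), as $t\to\infty$, yields $v\le\Gamma+Dk+4\nu/k$. The choice $k=2\sqrt{\nu/D}$ proves (5).

To show that $\Gamma$ is sharp, we build the potential from mirror pairs. Given durations $t,t'$ at force values $H,H'$ with $H+H'>0$, take two segments of common length

$$\ell=(H+H')\frac{tt'}{t+t'} \tag{13}$$

and give them the forces $\ell/t-H$ and $\ell/t'-H'$. These forces are opposite. Given several pairs, list their first members in any order and then their second members in the reverse order, both in space and in time. The resulting potential is periodic and symmetric. After all lengths are multiplied by a factor slightly below one, it satisfies the locking criterion. It remains to find pairs that use the times $p_i\tau$ and have total length close to $\Gamma\tau$.

The program (4) minimizes a quadratic under the linear constraints $\phi_i+\phi_j\ge\sqrt{2(F_i+F_j)}$, imposed when $F_i+F_j>0$. The sign constraints can be dropped, since raising a negative $\phi_i$ to zero preserves the other constraints and lowers the sum. The Kuhn–Tucker conditions give multipliers $\mu_{ij}=\mu_{ji}\ge0$, nonzero only for constraints that hold with equality, such that

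$$p_i\phi_i=\sum_j\mu_{ij}.$$

If $\mu_{ij}>0$ then $\phi_i,\phi_j>0$, and we put $t_{ij}=\tau\mu_{ij}/\phi_i$. For $i\ne j$, pair the time $t_{ij}$ at $F_i$ with the time $t_{ji}$ at $F_j$. By (13) the two segments have total length $\tau\mu_{ij}(\phi_i+\phi_j)$. For $i=j$, pair the two halves of $t_{ii}$, which gives flat segments of total length $\tau\mu_{ii}\phi_i$. The lengths add up to $\tau\sum_{i,j}\mu_{ij}\phi_i=\Gamma\tau$, and each value with $\phi_i>0$ is used for exactly the time $p_i\tau$.

If $\phi_i=0$, pair the whole time $p_i\tau$ with an arbitrarily short time at $F_1$, borrowed from another pair. This is possible because $F_1+F_i>0$ and $\phi_1\ge\sqrt{F_1}>0$. By the continuity of (13), it changes the total length arbitrarily little. This proves (II).

For the drive (2), the only possible pairs are $(a,a)$ and $(a,-A)$. Our ordering gives the sequence $a,a,-A,a$, or just $a,-A$, which is the original drive up to a time shift. Hence $\lim_{D\to0}v_{\rm sym}=\Gamma$.

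To evaluate $\Gamma$, put $d=a-A=\epsilon a/q$. The constraints are $\phi_1\ge\sqrt a$ and $\phi_1+\phi_2\ge\sqrt{2d}$. The best $\phi_2$ is $(\sqrt{2d}-\phi_1)_+$, and minimizing the remaining convex function gives $\phi_1=\max(\sqrt a,\,q\sqrt{2d})$. Therefore

$$\Gamma=pa,\qquad \Gamma=pa+q(\sqrt{2d}-\sqrt a)^2,\qquad\text{or}\qquad \Gamma=2pqd,$$

according as $2d\le a$, $2q^2d\le a\le2d$, or $a\le2q^2d$. The two thresholds are $\epsilon=1/3$ and $\epsilon(1+\epsilon)=1$, and substituting (2) gives (6). In the last range the flat pair is absent, and (13) gives a sawtooth of slope $2m$ and period $2\epsilon m\tau$. This proves (III).

The bound (5) weakens as the temperature rises, so (IV) needs a second estimate. We claim that for every potential and every drive,

$$v\le2m\exp\Big(\frac{\sigma^2\tau}{3D}\Big). \tag{14}$$

It suffices to prove this for smooth $V$ and $F$ [12]. Put $c=m\exp(\sigma^2\tau/3D)$. If $c\ge\sigma/4$, then (14) follows from (I). We may therefore assume $c<\sigma/4$, in which case

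$$K:=\frac{(\sigma^2+c^2)\tau}{4D}\le\frac{\sigma^2\tau}{3D},\qquad me^K\le c .$$

Set $k=c/2D$, and let $U(x,s)$ solve the backward equation

$$\partial_sU=DU''+[f(x)+F(-s)]U',\qquad U(x,0)=e^{kx}.$$

Then $U>0$, $U'\ge0$ and $U(x+L,s)=e^{kL}U(x,s)$. When $s$ is a multiple of $\tau$, we have $U(0,s)=\mathbb E e^{kX_s}$ for a particle started at $0$.

On functions with this quasi-periodicity, use the inner product

$$(U_1,U_2)=\int_0^LU_1U_2\,e^{-(V+cx)/D}dx ,$$

whose integrand is periodic. The operator $\mathcal AU=-DU''-(f-c)U'$ satisfies $(\mathcal AU_1,U_2)=D(U_1',U_2')$. The backward equation becomes $\partial_sU=-\mathcal AU+GU'$, with $G(s)=F(-s)+c$. In terms of $\theta(s)=\|U'\|/\|U\|$, and using $(U,U')\ge0$, we find

$$\frac d{ds}\ln\|U\|\le-D\theta^2+[c+F(-s)_+]\,\theta . \tag{15}$$

A short pulse is thus effective only if $\theta$ is large while it acts. To limit the growth of $\theta$, put $Q=\mathcal AU-D\theta^2U$, which is orthogonal to $U$. Then

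$$D\frac{d\theta^2}{ds}=\frac{2(Q,\partial_sU)}{\|U\|^2}=\frac{-2\|Q\|^2+2G(Q,U')}{\|U\|^2}\le\frac{G^2\theta^2}2 .$$

It follows that $\theta(s)\le e^K\theta(s')$ whenever $0\le s-s'\le\tau$. Average over $s'\in[s-\tau,s]$, multiply by $F(-s)_+$, and exchange the order of integration:

$$\int_\tau^tF(-s)_+\,\theta(s)\,ds\le me^K\int_0^t\theta\,ds\le c\int_0^t\theta\,ds .$$

Integrating (15) now gives

$$\ln\|U(\cdot,t)\|\le\text{const}+\int_0^t(2c\theta-D\theta^2)\,ds\le\text{const}+\frac{c^2t}D .$$

At multiples of $\tau$, Jensen's inequality and the monotonicity of $U$ give $k\,\mathbb EX_t\le\ln U(0,t)\le\ln\|U\|+\text{const}$. Hence $v\le c^2/Dk=2c$, which is (14).

For the drive (2) we have $\nu=2/\tau$ and $\Gamma\le2m\le2\sigma r^{-1/2}$. If $\sigma^2\tau/D\ge\ln r$, then (5) gives

$$v\le2\sigma r^{-1/2}+\frac{4\sqrt2\,\sigma}{\sqrt{\ln r}} .$$

Otherwise (14) gives $v\le2\sigma r^{-1/6}$. Since $r^{-1/2}\sqrt{\ln r}\le e^{-1/2}$ and $r^{-1/6}\sqrt{\ln r}\le\sqrt{3/e}$, the upper bound in (7) follows in both cases.

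For the lower bound in (7), we let diffusion cover the distance and use the pulse only to cross a barrier. All limits below are as $r\to\infty$. Choose

$$D=\frac{\sigma^2\tau}{20\ln r},\qquad L^2=\frac{D\tau}{48},\qquad \delta=\frac{2D}a,\qquad B=2\ln r,\qquad P=\ln\frac L\delta ,$$

and put $x_0=B\delta$ and $x_1=(B+P)\delta$. Since $(L/\delta)^2=(5/48)\,r\ln r$, we have $P=(\frac12+o(1))\ln r$ and $x_1=o(L)$. Also $AL/D\to0$. Define

$$V(x)=\begin{cases}D|x-x_0|/\delta,&0\le x\le x_1,\\ DP,&x_1\le x\le L/2,\end{cases}$$

and extend it evenly and periodically. There is a barrier at each multiple of $L$, a narrow well on either side of it, and a long plateau between successive barriers. No slope exceeds $a/2$ in magnitude. We start the particle at $x_0$ at the beginning of the phase $F=-A$.

First, it rarely crosses a barrier backward. On $(0,x_0)$ its drift is $\beta=a/2-A$. Put $\Psi=e^\zeta-1-\zeta$, where $\zeta=\beta(x_0-x)_+/D$. The generator applied to $\Psi$ equals $\beta^2/D$ on $(0,x_0)$ and zero beyond $x_0$. By optional stopping, the probability of reaching $0$ during this phase is at most

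$$\omega=\frac{\beta^2\tau}{D\Psi(0)}=O\Big(\frac{\ln r}r\Big),$$

because $\beta^2\tau/D\le5r\ln r$ and $\Psi(0)\sim r^2$. By the strong Markov property, the probability of reaching $-jL$ is at most $\omega^{j+1}$. The negative part of $\lfloor X_{q\tau}/L\rfloor$ therefore has expectation $o(1)$.

Second, it often reaches the well in front of the next barrier. Let $Z$ have the same drift, noise and starting point, but be reflected at $0$ and at $L-x_0$. Then $Z\le X$ until $Z$ reaches $0$, an event whose probability is again at most $\omega$.

The stationary density of $Z$ is proportional to $e^{-(V+Ax)/D}$, in which the tilt is a factor $1+o(1)$. The left well, the plateau and the final slope $[L-x_1,L-x_0]$ have weights asymptotic to $2\delta$, $Le^{-P}=\delta$ and $\delta$. The final slope thus has stationary probability $\frac14+o(1)$. The mean time for $Z$ to reach its right endpoint is

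$$\frac1D\int_{x_0}^{L-x_0}e^{[V(y)+Ay]/D}\int_0^ye^{-[V(x)+Ax]/D}\,dx\,dy\le(1+o(1))\frac{4\delta Le^P}{D}=(1+o(1))\frac\tau{12}.$$

By the time it arrives there, it has met and merged with a stationary copy driven by the same noise. Since $q\to1$, Markov's inequality gives

$$\Pr(X_{q\tau}\ge L-x_1)\ge\tfrac14-\tfrac1{12}-o(1)=\tfrac16-o(1).$$

Third, the pulse carries it across. The drift is now at least $a/2$ everywhere. The displacement during the pulse is therefore at least a Gaussian variable with mean $ap\tau/2=5q\delta\ln r$ and variance $2Dp\tau=10q\delta^2\ln r$. Let $\xi\ge0$ be the amount by which this variable falls short of

$$x_0+x_1=(\tfrac92+o(1))\,\delta\ln r .$$

Then $\Pr(\xi>0)\to0$ and $\mathbb E\xi=o(L)$, so $\mathbb E\lceil\xi/L\rceil\to0$. Combining the three steps,

$$\mathbb E\Big\lfloor\frac{X_\tau-x_0}L\Big\rfloor\ge\mathbb E\Big\lfloor\frac{X_{q\tau}+x_1}L\Big\rfloor-\mathbb E\Big\lceil\frac\xi L\Big\rceil\ge\frac16-o(1).$$

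Finally $L/\tau=\sigma/\sqrt{960\ln r}$ and $6\sqrt{960}<200$, so (9) completes the proof of (IV).

Several of these conclusions extend beyond periodic unbiased forcing. Inequality (8) holds pointwise, so the upper bound in (3) applies to any bounded nonanticipating drive, including one chosen by feedback, with the brackets then including an ensemble average. The proof of (3) does not use the zero mean. Replacing $F$ by $F-F_{\rm load}$ therefore gives the exact envelope of all load–velocity curves, for loads below the peak force. The proof of (5) applies, after conditioning on the drive, to stationary random step forces independent of the thermal noise, such as dichotomous noise.

The main conclusion is that *temporal asymmetry alone can deliver nearly all, and for one waveform all, of the speed available to any ratchet driven by the same force*. We have not determined the exact optimum at a prescribed positive value of $D/\tau$, and the constants in (7) are not optimized. For drives with more than two values, the sharpness of $\Gamma$ has been shown only for suitable orderings.

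The closest earlier work addresses different parts of the problem. Collet and Martínez [5] proved that nonzero velocities are generic. Kondratyev, Urbano and Vorotnikov [6] justified the adiabatic and semiadiabatic formulas and related weak-noise transport to the deterministic rotation number. Lade [7] optimized the waveform in the adiabatic limit, and Krishnan, Mahato and Jayannavar [8] found high efficiencies under temporally asymmetric forcing. Zhen and Pruessner [9] optimized the potential numerically for symmetric telegraph noise, noted the ideal-diode value, and asked what the limits of rectification are.

The weaker bound $v\le\sigma/2$ also follows from the entropic inequality of Dechant and Sasa [13], which bounds the time-averaged square of the mean velocity by the input power, and we do not claim it as new. Phase locking in rocked ratchets is well known [2,14]. The argument leading to (8) is a verification argument of the kind used in stochastic control. The proof of (14) combines Davies's exponential weights [15] with the logarithmic convexity method of Agmon and Nirenberg [16]. To our knowledge, the exact limit (3), the mirror bound (5), the optimum (6) and the law (7) are new.

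The case $\epsilon=1/\sqrt2$ offers a simple test, for example with a colloid in a shaped optical potential. Take a symmetric sawtooth of slope $(1+\epsilon)A$ whose period is slightly shorter than $(1+\sqrt2)A\tau/2$. When $k_BT/A^2\tau$ is sufficiently small, the particle should advance by nearly one period per cycle. Its velocity will then be close to $(1+\sqrt2)A/2$, which is $\sqrt2$ times that of an ideal diode and the most that any potential can give at any temperature.

&nbsp;
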